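\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\w{\widetilde}
\def\h{\widehat}
\def\tt{{\underline{t}}}
\def\nuv{{\underline{\nu}}}
\def\al{{\underline{\alpha}}}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\OO{{\mathcal O}}
\def\HH{{\mathcal H}}
\def\ZZ{{\mathcal Z}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\eps{\varepsilon}
\def\lk{\operatorname{lk}}
\def\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Equivariant Hilbert schemes and topology of plane curves\footnote{Math. Subject Class.
14B05, 14C05, 14H20, 32S55. Keywords: finite group actions, Poincar\'e series, Hilbert schemes,
Alexander polynomial, equivariant topology.}}
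\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a plane curve singularity invariant under a finite group, consider the spaces of invariant ideals
with prescribed representations on the quotient and on the generators. We show that, for every
finite group and every reduced curve, their Euler characteristics are determined by the equivariant topology of the
curve. This extends a theorem of Maulik from the trivial group to all finite groups.
The contribution of the principal ideals, that is the equivariant Poincar\'e series, is identified with an
equivariant Alexander polynomial by an argument which uses no resolution of the curve.
\end{abstract}

\section{Introduction}\label{sec1}

Campillo, Delgado and Gusein-Zade \cite{Duke} proved that the Poincar\'e series of a plane curve singularity
equals the Alexander polynomial of its link. Their proof and the later one in \cite{AM} compute the two
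sides and compare the answers. They asked for an explanation of the equality and for a version of it in the
presence of a finite group $G$. With this aim they defined in \cite{Equiv} an equivariant Poincar\'e series
with coefficients in a modified Burnside ring. In \cite{Top} they showed that, with some exceptions,
this series determines the equivariant topology of the curve.

The Poincar\'e series counts the principal ideals of the local ring of the curve. Oblomkov and Shende \cite{OS}
conjectured that the count of all ideals gives the HOMFLY polynomial of the link. Maulik \cite{Maulik}
proved this, using \cite{DHS}. In particular, the Euler characteristics of the punctual Hilbert schemes
are topological invariants, although the schemes are defined by the analytic type.
Invariant ideals have been counted on the plane itself (see \cite{GNS}). For a group generated by one reflection,
invariant ideals of a curve are closely related to the parabolic Hilbert schemes of \cite{KT}.
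We know of no earlier result on their dependence on the curve for a general finite group.

The main result of this paper (Theorem~\ref{main}) is that the count of all $G$-invariant ideals, refined by the
representations on the quotient and on the generators, is an invariant of the link with its
$G$-action. The group may be non-abelian and may contain reflections, and no curves are excluded.
The theorem rests on an explicit blow-up formula (Theorem~\ref{blowup}). We do not obtain a skein-theoretic
definition of the resulting link invariant. We do identify its principal part:
the equivariant Poincar\'e series is an equivariant Alexander polynomial (Theorem~\ref{alex}).

The plan of the proof of Theorem~\ref{blowup} is Maulik's: one thickens the curve in a threefold, realizes the
blow-up by a flop, and localizes with respect to a torus. For the trivial group the flop multiplies the generating series
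by a universal product. For other groups it acts by an operator involving the McKay matrix of $G$.
We decompose this operator into elementary steps, each of which compares two Grassmannians, so that no Hall algebras are needed.
The steps correspond to the walls of \cite{NN}, and the comparison is modelled on the mutation of
$F$-polynomials in \cite{DWZ}.

The proof of Theorem~\ref{alex} gives the explanation asked for, also when $G$ is trivial. The coefficients of the
Alexander polynomial are Lefschetz numbers on symmetric powers of the Milnor fibre. These symmetric powers degenerate to the Hilbert
schemes of the curve. By a principle of A'Campo \cite{ACampo} (see also \cite{DL}), a Lefschetz number sees only the points where
a degeneration is smooth. These points are exactly the principal ideals.
For groups acting freely outside the origin, the equality itself can also be read from the resolution formulae of
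\cite{CMH} and \cite{Nem}.

Throughout, $G\subset U(2)$ is a finite group, $C\subset(\C^2,0)$ is a reduced $G$-invariant curve germ,
and $L=C\cap S^3$ is its link in a small sphere. Two such curves are {\em $G$-topologically equivalent} if there is a
$G$-equivariant homeomorphism $(S^3,L)\to(S^3,L')$ preserving the orientations of the sphere and of all the
components of the link.

\section{Equivariant Poincar\'e series and Hilbert series}\label{sec2}

The group acts on $\OO=\OO_{\C^2,0}$ by $a^*g(z)=g(a^{-1}z)$. By averaging, every invariant divisor has a
semi-invariant equation. Let $f$ be such an equation of $C$, and let $\mm$ be the maximal ideal of $\OO_C=\OO/(f)$.
A branch $B$ of $C$ gives a valuation $\nu_B$, a component $L_B$ of $L$ and a variable $t_B$.
Put $\tt^{\nuv(g)}=\prod_B t_B^{\nu_B(g)}$, with $t_B^{\infty}=0$.

For a subgroup $H\subset G$, let $\h H$ be the group of its one-dimensional representations. For $\alpha\in\h H$,
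let $\OO^{H,\alpha}$ be the space of the germs $g$ with $a^*g=\alpha(a)g$ for all $a\in H$. Put
$$
P_H(\tt)=\sum_{\alpha\in\h H}\alpha\int_{\P\OO^{H,\alpha}}\tt^{\nuv(g)}\,d\chi\ \in\ \Z[\h H][[\tt]]\,,
$$
where Euler characteristics are computed in spaces of jets of high order.

These series encode the equivariant Poincar\'e series of \cite{Equiv}, \cite{Top}. Its coefficients lie in the
Grothendieck ring $\w A(G)$ of finite $G$-sets $X$ with a compatible choice of characters $\alpha_x$ of the
isotropy subgroups. An element of $\w A(G)$ is determined by its {\em marks}
$\sum_{x\in X^H}\alpha_x\vert_H\in\Z[\h H]$, $H\subset G$. Let $C$ be the union of the orbits of branches
$C_1,\ldots,C_r$ with valuations $\nu_1,\ldots,\nu_r$. The mark of an equivariant Euler characteristic is the Euler
characteristic of the fixed point set. Hence $P^G_{\{\nu_i\}}(t_1,\ldots,t_r)$ is the series whose marks are
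the $P_H$, after the substitution
\begin{equation}\label{subst}
t_B=\prod_{i:\ B\in GC_i}t_i^{\vert G_B\vert}\,.
\end{equation}

An $H$-invariant principal ideal $I\subset\OO_C$ of finite colength has a semi-invariant generator $g$, whose
character $\alpha_g$ is that of $I/\mm I$. The jets of such generators, up to constant factors, form an affine
space. Therefore
\begin{equation}\label{principal}
P_H(\tt)=\int_{\{I=(g)\}}\alpha_g\,\tt^{\nuv(g)}\,d\chi\,,
\end{equation}
where the integral is over the $H$-invariant principal ideals of finite colength.

Let $R(G)$ be the ring of representations of $G$. To each irreducible representation $\rho$ attach variables
$q_\rho$ and $y_\rho$. For $\beta=\sum\beta_\rho\rho\in R(G)$, write $q^\beta=\prod q_\rho^{\beta_\rho}$,
$y^\beta=\prod y_\rho^{\beta_\rho}$ and $(1+y)^\beta=\prod(1+y_\rho)^{\beta_\rho}$.

\begin{definition}
The {\em equivariant Hilbert series} of $C$ is
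$$
\HH^G_C(q,y)=\int q^{[\OO_C/I]}\,(1+y)^{[I/\mm I]}\,d\chi\,,
$$
where the integral is over all $G$-invariant ideals $I\subset\OO_C$ of finite colength.
\end{definition}

Knowing $\HH^G_C$ is the same as knowing the Euler characteristic of the space of invariant ideals
for each prescribed pair of representations $\OO_C/I$ and $I/\mm I$. For the trivial group it is the series of \cite{OS}.

The subrepresentations $U$ of a given type in a representation $A$ form a product of Grassmannians, and so do the quotients.
In both cases
\begin{equation}\label{grass}
\int y^{[U]}\,d\chi=(1+y)^{[A]}\,.
\end{equation}
Thus the coefficient of $q^\alpha y^\beta$ in $\HH^G_C$ is the Euler characteristic of the variety of pairs of
invariant ideals
\begin{equation}\label{nested}
\mm I\subset J\subset I\subset\OO_C\,,\qquad [\OO_C/I]=\alpha\,,\quad [I/J]=\beta\,.
\end{equation}

\section{Equivariant Alexander polynomial}\label{sec3}

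Fix a subgroup $H$. The quotient $\Sigma=S^3/H$ is an oriented rational homology sphere. Let $\pi$ denote
factorization by $H$, and let $M=(S^3\setminus L)/H$. For $a\in H$, let $\gamma_a$ be the image in $\Sigma$ of a path
from a point $z$ to $a^{-1}z$. For $\gamma\in H_1(M)$, put
$$
\theta(\gamma)=\alpha_\gamma\prod_B t_B^{\lk(\gamma,\,\pi_*L_B)}\,,\qquad
\alpha_\gamma(a)=\exp\left(2\pi i\,\lk(\gamma,\gamma_a)\right),
$$
with linking numbers taken in $\Sigma$. The exponents are integers, since the cycles $\pi_*L_B$ bound in $\Sigma$.
One has $\alpha_\gamma\in\h H$, since $a\mapsto[\gamma_a]\in H_1(\Sigma)$ is a homomorphism.

Let $H_0\subset H$ be the subgroup preserving $f$, and let $k=[H:H_0]$. The argument of $f^k$ fibres $M$ over the circle.
The fibre is $F/H_0$, where $F$ is the Milnor fibre of $f$; it has the homotopy type of a graph.
Let $A_0$ and $A_1$ be the matrices of the monodromy on the cellular chains of this graph, twisted by $\theta$.
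Their entries are homogeneous of degree $\vert H_0\vert$ in $\tt$. Put
$$
\tau_H(\tt)=\det(1-A_1)/\det(1-A_0)\,,
$$
expanded by increasing degree. The twisted chain complex of $M$ is the cone of $1-A_\bullet$. Hence, after evaluating the characters
at an element $a\in H$, the series $\tau_H$ becomes the Reidemeister torsion of $M$. This torsion is the ratio of the orders of
the twisted Alexander modules $H_1$ and $H_0$ over $\C[\tt^{\pm1}]$ (see \cite{Turaev}).
The ratio is defined up to a unit, which is fixed by requiring the lowest homogeneous part to be $1$.
So $\tau_H$ depends only on $M$ and $\theta$.

A {\em mirror} is a line fixed pointwise by a non-trivial element of $H$. Let $O$ be an $H$-orbit of mirrors not
contained in $C$. Let $e_O$ be the order of the pointwise stabilizer of a mirror from $O$, let $\alpha_O$ be the character
of the product of their linear equations, and put $\xi_O=\alpha_O\prod_B t_B^{\lk(O\cap S^3,\,L_B)}$.

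\begin{definition}
The {\em equivariant Alexander polynomial} of $L$ is the collection of series
$$
\Delta_H(\tt)=\tau_H(\tt)\prod_O\left(1+\xi_O+\ldots+\xi_O^{e_O-1}\right),\qquad H\subset G\,.
$$
\end{definition}

For trivial $H$ this is the usual Alexander polynomial (divided by $1-t$ if $L$ is a knot).
The collection is an invariant of $G$-topological equivalence. Indeed, an equivalence preserves $M$ and $\theta$,
and maps the circle of each mirror to itself. If this circle is not in $L$, its orientation is preserved,
because its linking numbers with $L$ and with $L'$ are both positive.

\begin{theorem}\label{alex}
For every subgroup $H\subset G$ one has $P_H(\tt)=\Delta_H(\tt)$. Thus, after the substitution (\ref{subst}),
the series $\Delta_H$ are the marks of the equivariant Poincar\'e series $P^G_{\{\nu_i\}}$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a holomorphic function on an analytic space $Y$, and let $\LL$ be a complex local system on $\{\sigma\ne0\}$.
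For $p\in\{\sigma=0\}$, let $\Lambda(p)$ be the Lefschetz number of the monodromy on the homology of the Milnor fibre of
$\sigma$ at $p$ with coefficients in $\LL$. We use two known facts.
\begin{enumerate}
\item[(a)] If $\sigma\in\mm_{Y,p}^2$, then $\Lambda(p)=0$. Indeed, on any analytic space such a function has a geometric
monodromy without fixed points \cite[Theorem 0.2]{GLN}.
\item[(b)] If $\varphi:Y'\to Y$ is proper and is a homeomorphism over $\{\sigma\ne0\}$, then
$\Lambda(p)=\int_{\varphi^{-1}(p)}\Lambda\,d\chi$. This follows from the constructibility of nearby cycles and their
compatibility with proper direct images (cf.\ \cite{ACampo}).
\end{enumerate}

Fix $n\ge1$, an element $a\in H$ and values $t_B\in\C^*$. It suffices to compare the parts of degree $n$ of the two series,
evaluated at $a$ and $\tt$. Let $X$ be an invariant Milnor tube of $f$. Let $Y_n$ be the space of effective
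$0$-cycles of degree $n$ in $X$ lying in one fibre $\{f=s\}$. Let $Y'_n$ be the space of subschemes of length $n$ of
these fibres. The Hilbert--Chow map $Y'_n\to Y_n$ is proper and is a homeomorphism over $s\ne0$. So is the induced map
$$
Y'=(Y'_n)^{H_0}/H\ \longrightarrow\ Y=Y_n^{H_0}/H\,.
$$
We apply (b) to the function $\sigma=s^k$ and to the cycle $p=n\cdot 0$.

The spaces $Y$ for shrinking tubes $X$ form a base of neighbourhoods of $p$. Hence the Milnor fibre at $p$ can be taken to be
$(\Sym^nF)^{H_0}$. An $H_0$-invariant cycle on $F$ is uniquely the sum of the pull-back of a cycle on $F/H_0$ and a remainder.
The remainder is supported on the mirrors and has multiplicities less than $e_O$. The monodromy permutes the possible remainders.
Since $(O\setminus0)/H$ is connected, it fixes exactly those cut out by the divisors $\sum c_OO$ with $0\le c_O<e_O$.

On the components of $\{\sigma\ne0\}$ with such a remainder, define a local system $\LL$ of rank one as follows. Suppose that a loop
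has degree $d$ over the punctured disc, and that its cycles on $F/H_0$ sweep out a class $\gamma\in H_1(M)$. Then its
holonomy is $\theta(\gamma)\prod\xi_O^{dc_O}$. On the other components put $\LL=0$.
The twisted homology of $\Sym^j(F/H_0)$ is the $j$-th graded symmetric power of that of $F/H_0$. So the Lefschetz number
on it is the part of $\tau_H$ of degree $j\vert H_0\vert$. Summing over the remainders, one sees that $\Lambda(p)$ is
the part of $\Delta_H$ of degree $n$.

A point $p'\in Y'$ over $p$ is the orbit of an $H_0$-invariant ideal $I\subset\OO$ of colength $n$ containing $f$.
There are three cases.

Assume that the stabilizer of $I$ in $H/H_0$ has order $k'<k$. Then $s^{k'}$ is a function on $(Y',p')$ and $\sigma$ is a proper
power of it. By (a), $\Lambda(p')=0$.

Assume that $I$ is $H$-invariant and that $I/(f)$ is not principal. A tangent vector to $Y'_n$ at $I$ with $ds\ne0$ gives a
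homomorphism $\psi:I\to\OO/I$ with $\psi(f)=1$. Let $I$ have $r$ minimal generators. By the Hilbert--Burch theorem,
they are the maximal minors of an $r\times(r-1)$ matrix vanishing at the origin, and every first order deformation of $I$
comes from a deformation of the matrix. For $r\ge3$ the image of $\psi$ therefore contains no units. So $r=2$.
Since $\psi(f)=1$, the germ $f$ is a minimal generator of $I$, and $I/(f)$ is principal, a contradiction.
Hence $s$ lies in the square of the maximal ideal of $Y'_n$ at $I$. Write $s$ in coordinates in which the cyclic group $H/H_0$ acts
diagonally. Then $s^k$ is a series in invariant monomials of degree at least $2k$. An invariant monomial of degree greater
than $k$ is a product of two non-constant invariant monomials. So $\sigma\in\mm^2_{Y',p'}$ and $\Lambda(p')=0$.

Finally, let $I=(f,g)$ with $g$ semi-invariant. Deformations of a Cartier divisor on the curve are unobstructed, so
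$s$ is a submersion on $Y'_n$ at $I$, and hence also on the fixed point set of $H_0$. The Milnor fibre at $p'$ is thus
contractible. So $\Lambda(p')$ is the holonomy along the loop given by the equivariant section $s\mapsto\{g=0,\,f=s\}$.
Write $g=g_1g_2$, where $g_2$ is the equation of a divisor $\sum c_OO$ as above and the divisor of $g_1$ is the pull-back of a divisor
on $(\C^2\setminus0)/H$, with link $\gamma$. For a cycle $\gamma'$ in $\Sigma$ disjoint from $\gamma$, one has
$\lk(\gamma,\gamma')=\frac1{2\pi i}\int_{\gamma'}d\log g_1$. Taking $\gamma'=\pi_*L_B$ and $\gamma'=\gamma_a$ gives
$\theta(\gamma)=\alpha_{g_1}\tt^{\nuv(g_1)}$. Also $\prod\xi_O^{c_O}=\alpha_{g_2}\tt^{\nuv(g_2)}$.
Therefore $\Lambda(p')=\alpha_g\tt^{\nuv(g)}$.

Now (b) and (\ref{principal}) give the statement.
\end{proof}

\section{Equivariant blow-up formula}\label{sec4}

Let $W$ be the representation of $G$ on the linear functions on $\C^2$. Put $\delta=\Lambda^2W$ and $W'=1+\delta^{-1}$.
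Tensor products with representations will be written as products.

A {\em chain} is a sequence $D=(D_0\ge D_1\ge\ldots)$ of effective $G$-invariant divisors on $(\C^2,0)$ with $D_j=0$ for
large $j$. Let $f_j$ be a semi-invariant equation of $D_j$, let $m_j$ be its multiplicity, and let $\eps_j$ be its character.
The curve $C$ is regarded as the chain $(C,0,\ldots)$. Add a coordinate $z$ with the character $\delta^{-1}$.
The ideal $(f_0,f_1z,f_2z^2,\ldots)$ defines a Cohen--Macaulay curve $\Gamma\subset(\C^3,0)$. For such a curve in a smooth threefold,
write $\omega_\Gamma={\mathcal Ext}^2(\OO_\Gamma,\OO)$. Put
$$
\ZZ_D(q)=\int q^{[\omega_\Gamma/N]}\,d\chi\,,
$$
where the integral is over the $G$-invariant submodules $N\subset\omega_\Gamma$ of finite colength.

Let $\w X$ be the blow-up of the origin of $\C^2$, let $E$ be the exceptional curve, and let $\w D_j$ be the strict transforms.
A point $p\in E$ is a line $\ell_p\subset\C^2$, which is a one-dimensional representation of the isotropy subgroup $G_p$.
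For a partition $\mu=(\mu_0\ge\mu_1\ge\ldots)$, the germ of $(\w D_j+\mu_jE)_j$ at $p$ is a chain for the group $G_p$.
Choose a finite stratification $\{\Xi\}$ of $E/G$ such that the images of the points of $\w D_0\cap E$ are strata and the conjugacy class of the
pair $(G_p,\ell_p)$ is constant on each stratum.

We use formal monomials $Q^{\al}$, where $\al=(\alpha_n)$ is a sequence in $R(G)$ and two sequences are identified
if they agree for large $n$. Let $\ZZ_{\Xi,\mu}$ be the series $\ZZ$ of the chain $(\w D_j+\mu_jE)_j$ at a point $p$ over $\Xi$,
in which $q^\beta$ is replaced by $Q^{\al}$ with $\alpha_n=\operatorname{Ind}_{G_p}^G(\beta\,\ell_p^{-n})$. Put
\begin{equation}\label{product}
\w\ZZ_D=\sum_\mu Q^{-\underline\lambda(\mu)}\prod_\Xi\ZZ_{\Xi,\mu}^{\chi(\Xi)}\,,\qquad
\lambda_n(\mu)=\sum_{j\ge0}\sum_{l=1}^{\mu_j}\eps_j^{-1}\delta^{j+1}\Sym^{n+m_j-l-j-1}W\,.
\end{equation}
Each coefficient is a finite sum, since $\dim\lambda_n(\mu)$ grows with slope $\vert\mu\vert$.

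Finally, put $\kappa=(1-\delta v)\sum_j(\delta v)^j(1-\eps_j^{-1}v^{-m_j})\in R(G)[v^{\pm1}]$. Define
$c_n,c'_n\in R(G)$ for $n\in\Z$ by
$$
\sum_n c_nv^{n+1}=(\kappa-1)\sum_{i\ge0}v^{-i}\Sym^iW'\,,\qquad
\sum_n c'_nv^{n-1}=\delta(\kappa-1)\sum_{i\ge0}v^{i}\Sym^iW\,.
$$
A sequence $\al=(\alpha_n)_{n\ge0}$ is {\em admissible} if $\alpha_{n+1}+\delta\alpha_{n-1}=W\alpha_n+c_n$ for all $n\ge1$.
Any two consecutive terms can be prescribed, and they determine the sequence. Its {\em weight} is $\dim\alpha_0$.

\begin{theorem}\label{blowup}
For every non-zero chain $D$ there are functions $\Phi_n:R(G)^2\to\Z$, $n\in\Z$, with the following properties.
\begin{enumerate}
\item[1)] For all $n$ and $\alpha$, the two sums below are finite and
$$
\sum_\beta\Phi_n(\alpha,\beta)\,y^{-\beta}=(1+y)^{(W-1-\delta)\alpha+c_n-c'_n}
\sum_\gamma\Phi_{n-1}(\gamma,\alpha)\,y^{\delta\gamma-W\alpha-c_n}\,.
$$
\item[2)] Let $D=C$, and put $b_i=\sum_{j<i}\Sym^jW$. The coefficient of $q^\alpha y^\beta$ in $\HH^G_C$ is
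$\Phi_0\left(\eps_0^{-1}\delta(\alpha-b_{m_0-1}),\ \eps_0^{-1}\delta(\alpha+\beta-b_{m_0})\right)$.
\item[3)] The coefficient of $q^\alpha$ in $\ZZ_D$ is $\Phi_n(\alpha,\alpha)$ for $n\ll0$.
\item[4)] For an admissible sequence $\al$, the coefficient of $Q^{\al}$ in $\w\ZZ_D$ is $\Phi_n(\alpha_n,\alpha_{n+1})$ for
$n\gg0$. There is a constant $c$ such that $\Phi_n(\alpha_n,\alpha_{n+1})=0$ for all $n\ge0$ whenever the weight of $\al$ is less than $-c$.
\end{enumerate}
Consequently $W$, the pairs $(m_j,\eps_j)$ and the series $\w\ZZ_D$ determine $\ZZ_D$. For $D=C$ they also determine $\HH^G_C$.
\end{theorem}

For the trivial group the exponent in 1) equals $n$, and one recovers the factor $\prod(1+q^nQ)^n$ of \cite{Maulik}.

\medskip
\begin{proof}
{\it The module $K$.} Let $x_1,x_2$ be a basis of $W$. Let $u,w$ be a basis of $W'$, with the characters $1$ and $\delta^{-1}$.
Give $x_1,x_2$ the degree $1$ and $u,w$ the degree $-1$. Let $S_n\subset\C[[x_1,x_2,u,w]]$ be the space of homogeneous series of
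degree $n$, and let $S=\bigoplus S_n$. The ring $S$ is Noetherian. The ring $S_0$ is local, and its maximal ideal $\nn$ is generated by $WW'$.

Put $\w f_j=u^{-m_j}f_j(ux)\in S_{m_j}$ and ${\mathfrak a}=(\w f_0,\w f_1w,\w f_2w^2,\ldots)$.
Choose an invariant form $h$ of large degree having no common factor with $f_0$. Then $g_1=f_0(ux)^{\vert G\vert}$ and
$g_2=h(wx)$ are invariant elements of ${\mathfrak a}\cap\nn$, and they form a regular sequence. Put
$$
K=H^2_{(g_1,g_2)}(S)=S_{g_1g_2}/(S_{g_1}+S_{g_2})\,.
$$
This is the only non-zero local cohomology module of $S$ for the ideal $(g_1,g_2)$. Hence, for an ideal ${\mathfrak b}$ whose radical
contains $g_1$ and $g_2$, the submodule of $K$ killed by ${\mathfrak b}$ is $\operatorname{Ext}^2(S/{\mathfrak b},S)$.
Let $\Omega\subset K$ be the submodule killed by ${\mathfrak a}$. We need three facts.

(i) The module $S/{\mathfrak a}$ is filtered by the modules $w^jS/(\w f_j,w)$. So $\Omega$ is filtered by copies of
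$S/(\w f_j,w)$ whose generators have the degree and the character of $\w f_j^{-1}w^{-j-1}$. Thus $\Omega$ has a finite free
resolution whose class is $\kappa$, where $v$ records the degree.

(ii) Both $g_i$ lie in the ideal $(W)$. Tensoring the \v Cech complex of $g_1,g_2$ with $S/(W)$, one finds that
$\operatorname{Tor}_i(K,S/(W))$ is $S/(W)=\C[u,w]$ for $i=2$ and is zero otherwise. The same holds for $W'$. So there are
exact Koszul sequences
$$
0\to\Sym^{-n-1}W'\to\delta K_{n-1}\to W\otimes K_n\to K_{n+1}\to0\,,
$$
$$
0\to\Sym^{n-1}W\to\delta^{-1}K_{n+1}\to W'\otimes K_n\to K_{n-1}\to0\,,
$$
where negative symmetric powers are zero.

(iii) By the Mayer--Vietoris sequence, $H^0_\nn(K)=H^2_\nn(S)=H^2_{(W)}(S)\oplus H^2_{(W')}(S)$.
The first summand has the basis $x_1^{-i}x_2^{-j}u^aw^b$ with $i,j\ge1$ and $a,b\ge0$, and the second is similar.
Hence $H^0_\nn(K_n)$ is finite dimensional, and it is zero for $\vert n\vert\le1$.

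\smallskip
{\it Lattices.} An $S_0$-submodule $N\subset K_n$ will be called a {\em lattice} if $N\cap\Omega_n$ has finite codimension both in $N$ and in $\Omega_n$.
The {\em colength} of an invariant lattice is
$$
\langle N\rangle=[\Omega_n/(N\cap\Omega_n)]-[N/(N\cap\Omega_n)]\in R(G)\,.
$$
For a lattice one has $g_iN\subset H^0_\nn(K_n)$. By (iii), all the lattices in $K_n$ are killed by fixed powers $g_1^e$ and $g_2^e$.
So they lie in a submodule isomorphic to $S_n/(g_1^e,g_2^e)S_n$, which is Noetherian. Thus there is a largest lattice $K_n^+$,
and the invariant lattices of a given colength form a projective variety.

Let $\MM_n(\alpha,\beta)$ be the projective variety of pairs of invariant lattices $N_n\subset K_n$, $N_{n+1}\subset K_{n+1}$ such that
$$
WN_n\subset N_{n+1}\,,\qquad W'N_{n+1}\subset N_n\,,\qquad\langle N_n\rangle=\alpha\,,\qquad\langle N_{n+1}\rangle=\beta\,.
$$
Here $WN$ denotes the submodule $x_1N+x_2N$ of $K$, and similarly for $W'$. Put $\Phi_n(\alpha,\beta)=\chi(\MM_n(\alpha,\beta))$.

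\smallskip
{\it Proof of 1).} Let $N\subset K_n$ be an invariant lattice of colength $\alpha$. Put
$N:W=\{e\in K_{n-1}:We\subset N\}$, and define $N:W'\subset K_{n+1}$ in the same way. The modules
$$
WN\subset N:W'\subset K_{n+1}\,,\qquad W'N\subset N:W\subset K_{n-1}
$$
are finitely generated by (ii). Outside the closed point of $\operatorname{Spec}S_0$, the spaces $W$ and $W'$ generate mutually inverse
invertible modules, so these four modules agree there with $\Omega_{n\pm1}$. Hence they are lattices.
The quotients $A_+=(N:W')/WN$ and $A_-=(N:W)/W'N$ are killed by $\nn$.

By (ii), the complex $\delta(N:W)\to W\otimes N\to WN$ has only one homology group, namely $\Sym^{-n-1}W'$ on the left.
By (i), the Euler characteristic of the complex $\delta\Omega_{n-1}\to W\otimes\Omega_n\to\Omega_{n+1}$ is the coefficient
of $v^{n+1}$ in $\kappa\sum_i v^{-i}\Sym^iW'$. Comparing both complexes with their intersection gives the first of the equations
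\begin{equation}\label{index}
\langle WN\rangle+\delta\langle N:W\rangle=W\alpha+c_n\,,\qquad
\langle N:W'\rangle+\delta\langle W'N\rangle=(1+\delta)\alpha+c'_n\,.
\end{equation}
The second one is obtained in the same way from the other Koszul sequence, multiplied by $\delta$. Subtracting, one gets
$$
[A_+]-\delta[A_-]=(W-1-\delta)\alpha+c_n-c'_n\,.
$$
Thus this difference depends only on $\alpha$, although $A_+$ and $A_-$ depend on $N$.

The pairs $(N,N_{n+1})$ correspond to the subrepresentations $U\subset A_+$, with $\beta=\langle WN\rangle-[U]$.
By (\ref{grass}), they contribute $y^{-\langle WN\rangle}(1+y)^{[A_+]}$ to the sum on the left of 1).
The pairs $(N_{n-1},N)$ correspond to the quotients $U$ of $A_-$, with $\gamma=\langle N:W\rangle+[U]$.
By (\ref{index}), they contribute $y^{-\langle WN\rangle}(1+y)^{\delta[A_-]}$ to the sum on the right.
Integration over $N$ gives 1).

\smallskip
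{\it Proof of 2).} The submodule of $K$ killed by $f(ux)$ and $w$ is a copy of $S/(f(ux),w)$. Its generator $e$ has the degree $1$ and the
character $\eps_0^{-1}\delta$, and $\Omega=Su^{m_0}e$. Identify $\C[[ux_1,ux_2]]/(f)$ with the completion of $\OO_C$, which has the same
ideals of finite colength. The components of $Se$ of degrees $0$ and $1$ are then $\OO_C\,ue$ and $\OO_C\,e$. They contain
$\Omega_0=\mm^{m_0-1}ue$ and $\Omega_1=\mm^{m_0}e$.

For a lattice $N$ in $K_0$ or $K_1$, the modules $f(ux)N$ and $wN$ have finite length, so they vanish by (iii).
Thus the lattices in these degrees are $Iue$ and $Je$, where $I$ and $J$ are ideals of finite colength. The conditions defining
$\MM_0$ read $\mm I\subset J\subset I$. Since $[\OO_C/\mm^i]=b_i$ for $i\le m_0$, the statement follows from (\ref{nested}).

\smallskip
{\it Stabilization.} For an admissible $\al$ and $n\ge0$, write $\MM_n(\al)=\MM_n(\alpha_n,\alpha_{n+1})$. Each pair of lattices
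in degrees $n,n+1$ as above belongs to exactly one $\MM_n(\al)$ and so has a weight. The dimensions of the terms of two admissible sequences differ by an
affine function of $n$. Therefore:
\begin{itemize}
\item shrinking $N_{n+1}$ by $j$ dimensions lowers the weight by $nj$;
\item enlarging $N_n$ by $j$ dimensions lowers the weight by $(n+1)j$.
\end{itemize}
By (\ref{index}), for $N\subset K_n$ with $n\ge1$, the pairs $(N:W,N)$ and $(N,WN)$ have the same admissible sequence. So the passage from
$(N_n,N_{n+1})$ to $(N_n:W,N_n)$ does not raise the weight. Descending to $n=0$, one sees that all the weights are at least $-c$,
where $c=\dim K_0^+/\Omega_0$. This is the second statement of 4).

Let $n$ exceed the weight of $\al$ plus $c$. Then every pair in $\MM_n(\al)$ satisfies $N_{n+1}=WN_n$ and $N_n=N_{n+1}:W$, since
otherwise one could lower the weight below $-c$. Hence $(N_n,N_{n+1})\mapsto(N_{n+1},WN_{n+1})$ is a bijection
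$\MM_n(\al)\to\MM_{n+1}(\al)$.

Let $Y^+=\operatorname{Proj}\bigoplus_{n\ge0}S_n$, and let $\KK$ and $\w\Omega$ be the sheaves on it associated with $K$ and $\Omega$.
Coherent subsheaves of $\KK$ are the same as finitely generated graded submodules of $K$ over $S_0[x_1,x_2]$, considered in large degrees.
Thus, for $n\gg0$, the variety $\MM_n(\al)$ parametrizes the invariant coherent subsheaves $\NN\subset\KK$ which agree with $\w\Omega$ outside the
closed fibre of $Y^+$ and have the colength $\alpha_i$ in all large degrees $i$.

The same argument applies to $Y^-=\operatorname{Proj}\bigoplus_{n\le0}S_n$ and $n\ll0$. One exchanges $W$ and $W'$, and uses the sequences
$(\alpha_n)_{n\le0}$ with $\alpha_{n+1}+\delta\alpha_{n-1}=(1+\delta)\alpha_n+c'_n$ for $n\le-1$.

The schemes $Y^\pm$ are the two small resolutions of the threefold node $\operatorname{Spec}S_0$. Their local rings at closed points are regular of
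dimension $3$, so their second local cohomology vanishes. Hence on both of them $\KK$ has no non-zero subsheaves of finite length.

\smallskip
{\it Proof of 3).} The subscheme of $Y^-$ defined by ${\mathfrak a}$ lies in the chart $u\ne0$. In the coordinates $ux_1$, $ux_2$, $z=w/u$
it is $\Gamma$, and $\w\Omega=\omega_\Gamma$. For $n\ll0$ one has $c'_n=0$, so a constant sequence $\alpha$ satisfies the recursion there.
A subsheaf $\NN$ with constant colengths agrees with $\omega_\Gamma$ outside finitely many closed points. Then ${\mathfrak a}\NN$ has finite
length and is zero, that is $\NN\subset\omega_\Gamma$. The invariant section $u$ trivializes the twisting sheaf along $\Gamma$. So the
colength of $\NN$ is $[\omega_\Gamma/\NN]$ in all degrees $n\ll0$. This gives 3).

\smallskip
{\it Proof of 4).} The surface $\{w=0\}\subset Y^+$ is the blow-up $\w X$ of the completed plane. On it $u=0$ defines $E$, which is the closed fibre of $Y^+$,
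and $\w f_j=0$ defines $\w D_j$. For a partition $\mu$, let $\Gamma_\mu\subset Y^+$ be the curve defined by the elements $u^{\mu_j}\w f_jw^j$,
$j\ge0$. One has $\w\Omega=\omega_{\Gamma_\emptyset}\subset\omega_{\Gamma_\mu}\subset\KK$.

The group $\C^*$ scaling $w$ commutes with $G$ and acts on $\MM_n(\al)$. Only its fixed points contribute to the Euler characteristic. Let $\NN$ be
a fixed point. Its annihilator defines a $\C^*$-invariant curve which equals $\Gamma_\emptyset$ outside $E$. This curve has no embedded points,
since $\KK$ has no subsheaves of finite length. Decomposing its ideal by powers of $w$, one sees that it is $\Gamma_\mu$ for some $\mu$.
So $\NN\subset\omega_{\Gamma_\mu}$. At the generic point of $E$ this inclusion is an equality, because the dualizing module of an Artinian local ring
has no proper faithful submodules. Hence $\NN$ has finite colength in $\omega_{\Gamma_\mu}$.

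Conversely, the annihilator of a subsheaf of finite colength in
$\omega_{\Gamma_\mu}$ defines $\Gamma_\mu$. For each $\mu$ one may now drop the condition of $\C^*$-invariance without changing the Euler characteristic. It remains to count the
$G$-invariant quotients of $\omega_{\Gamma_\mu}$ of finite length.

The sheaf $\omega_{\Gamma_\mu}/\omega_{\Gamma_\emptyset}$ is filtered by the line bundles
$$
\OO\left(\w D_j+lE+(j+1)\w X\right)\Big\vert_E=\eps_j^{-1}\delta^{j+1}\,\OO_E(m_j-l-j-1)\,,\qquad 1\le l\le\mu_j\,.
$$
So $\omega_{\Gamma_\mu}$ has the colength $-\lambda_n(\mu)$ in large degrees $n$.

An invariant quotient of finite length is a direct sum of quotients supported on orbits $Gp\subset E$. Each of them is induced from a
$G_p$-invariant quotient of the stalk at $p$. If the latter has the class $\beta$, it adds $\operatorname{Ind}_{G_p}^G(\beta\,\ell_p^{-n})$ to the colength
in degree $n$. Choose $x_1,x_2$ to be eigenvectors of $G_p$ with $x_2(p)=0$. Then $ux_1$, $x_2/x_1$ and $z=wx_1$ are coordinates at $p$, and the product
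of their characters is trivial. In these coordinates $\Gamma_\mu$ is the curve attached to the chain $(\w D_j+\mu_jE)_j$.
So the quotients supported on one orbit over $\Xi$ are counted by $\ZZ_{\Xi,\mu}$. The Fubini formula over the symmetric powers of $E/G$ gives
the product $\prod_\Xi\ZZ_{\Xi,\mu}^{\chi(\Xi)}$ for all the quotients. This proves 4).

\smallskip
{\it The last statement.} Write $\Phi_n(\al)=\Phi_n(\alpha_n,\alpha_{n+1})$, and expand the power of $1+y$ in 1) as a series in $y$.
For $n\ge1$ this shows that $\Phi_n(\al)-\Phi_{n-1}(\al)$ is a linear combination of values of $\Phi_{n-1}$ on sequences whose weight is smaller by at least $n$.
The coefficients depend only on $W$ and on the pairs $(m_j,\eps_j)$.

Suppose that two chains share these data and the series $\w\ZZ$, but have different functions $\Phi_0$. By 4), there is a sequence $\al$ of minimal weight on which
these functions differ. By induction on $n$, the functions $\Phi_n$ of the two chains agree in all smaller weights, and their difference at $\al$ is the same for all $n\ge0$.
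This contradicts 4). So the functions $\Phi_0$ coincide. Equation 1) expresses $\Phi_{n-1}$ through $\Phi_n$, so all the $\Phi_n$ with $n<0$ coincide as well.
Now apply 2) and 3).
\end{proof}

\section{Topology of invariant plane curves}\label{sec5}

Recall that a bijection between the branches of two curves is an {\em equisingularity} if it preserves the characteristic exponents of the branches and
their intersection multiplicities. An orientation preserving homeomorphism of the links induces an equisingularity. An equisingularity induces
equisingularities of the total transforms at the corresponding points of the blow-ups (see \cite{Zariski}, \cite{Wall}).

Let two $G$-invariant curves lie in isomorphic representations of $G$. They will be called {\em $G$-equisingular} if there is a $G$-equivariant
equisingularity between them such that, for the tangent lines $\ell$ and $\ell'$ of any two corresponding branches, the group $G_\ell$ acts on $\ell$ and $\ell'$ by the
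same character. (One has $G_\ell=G_{\ell'}$, since an equisingularity preserves tangency.) This condition passes to subgroups.

\begin{theorem}\label{main}
For every finite group $G\subset U(2)$, the equivariant Hilbert series $\HH^G_C(q,y)$ of a reduced $G$-invariant curve $C$ is determined by the
$G$-equivariant topology of $C$. The same holds for the series $\ZZ_D$ of every chain $D$ supported in $C$, given the multiplicities of the branches in $D$.
\end{theorem}

\begin{proof}
Let $C$ and $C'$ be $G$-topologically equivalent. First we show that they are $G$-equisingular. The homeomorphism gives an equivariant
equisingularity, so only the characters of the tangent lines have to be compared.

Let $C_\ell$ be the union of the branches tangent to $\ell$, let $m$ be its multiplicity, and let $H=G_\ell$.
A germ $g$ has the intersection multiplicity $m$ with $C_\ell$ if and only if $g(0)=0$ and $dg\vert_\ell\ne0$. The $H$-semi-invariant germs of this kind
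all have the character $\ell^{-1}$, and up to constant factors they form an affine space. Hence the coefficient of $t^m$ in the series
$P_H(t,\ldots,t)$ of $C_\ell$ is the character $\ell^{-1}$. By Theorem~\ref{alex}, this series is an invariant of the $H$-topology of $C_\ell$.
So the characters of $\ell$ and $\ell'$ agree.

Now we prove that $G$-equisingular curves have equal series $\HH^G$ and equal series $\ZZ_D$ for corresponding chains. We treat all groups at once and use
induction on the number of blow-ups needed to make $C$ a normal crossing divisor.

Suppose that $C$ has normal crossings. Choose equations of its branches which $G$ permutes up to constant factors. If there is only one branch, add a semi-invariant
transversal coordinate. In these coordinates the action is linear and the branches are coordinate axes. If $G$ exchanges two axes, the
representation is induced from the character of one of them. Otherwise it is the sum of the characters of the two axes.
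In both cases the pairs $(\C^2,C)$ and $(\C^2,C')$ are equivariantly isomorphic, compatibly with the bijection of the branches. So all the series agree.

In general, let $D$ and $D'$ be corresponding non-zero chains. By Theorem~\ref{blowup} it suffices to compare the pairs $(m_j,\eps_j)$ and the series
$\w\ZZ$. The multiplicities $m_j$ agree. The character $\eps_j$ is that of the initial form of $f_j$, which is a product of powers of the equations of the
orbits $G\ell$ of tangent lines. The powers are determined by the multiplicities of the branches. The character of the equation of $G\ell$ is the transfer to $G$ of the character of
$G_\ell$ on $(\C^2/\ell)^*$. So the $\eps_j$ agree, and hence so do the $\lambda_n(\mu)$.

Take the orbits of all the tangent lines of $C$, and of $C'$, among the strata in (\ref{product}). Let $p$ and $p'$ be the points of $E$ given by corresponding
tangent lines $\ell$ and $\ell'$. As a representation of $G_p$, the tangent plane to $\w X$ at $p$ is the sum of the normal line $\ell$ and of
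$T_pE=\operatorname{Hom}(\ell,\C^2/\ell)$. The tangent line of a branch of the total transform at $p$ either is $T_pE$ or projects isomorphically
onto the normal line, and an equisingularity preserves this alternative. Hence the total transforms at $p$ and $p'$ are $G_p$-equisingular.
They need fewer blow-ups, so by induction the corresponding factors $\ZZ_{\Xi,\mu}$ agree for all $\mu$.

At any other point $p\in E$ the chain is $(\mu_jE)_j$, and the factor depends only on $\mu$ and on the conjugacy class of the pair $(G_p,\ell_p)$. The total exponent of this
factor is the Euler characteristic of the set of points of $E/G$ of this class, minus the number of orbits of tangent lines of this class.
It is the same for both curves. Thus $\w\ZZ_D=\w\ZZ_{D'}$.
\end{proof}

Theorem~\ref{main} applies to every subgroup of $G$, and so it controls the Euler characteristics of all the fixed point sets on the punctual Hilbert
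schemes of $C$. Consider the space of ideals of $\OO_C$ with a given colength and a given number of generators. Its equivariant Euler characteristic
in the Burnside ring of $G$ therefore depends only on the link with its $G$-action. So does the virtual representation of $G$ on its cohomology with compact supports.

\end{document}
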